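\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rmd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Birth thresholds and bifurcations of rotational-ballistic orbits in a meandering jet flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider passive particles in a meandering jet whose amplitude is modulated with period $T$ and strength $\varepsilon$. Uleysky, Budyansky and Prants discovered numerically, at period $4T$, a resonance whose orbits combine rotation in a cell with flights between cells. We treat these rotational-ballistic orbits rigorously for all large periods $mT$ and all frequencies outside a discrete set. They first appear at $\varepsilon\sim K_m e^{-\lambda mT/3}$, where $\lambda$ is the saddle exponent and $K_m$ is an explicit constant depending on $m$ modulo $3$. The shortest orbits form explicit families, and we prove that every second family, with at most one exception for each drift direction, passes through the sequence of bifurcations observed at period $4T$. Finally, every rotational-ballistic itinerary of length $n$ is realized by stability islands at amplitudes of order $e^{-\lambda mT/n}$, and by no orbit at amplitudes of smaller order.
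\end{abstract}

\section{Introduction}

Much of what a chaotic Hamiltonian system does can be read from its periodic orbits. The hyperbolic ones direct stretching and folding, and the elliptic ones carry islands that trap trajectories. It is therefore natural to ask at which strength of a perturbation an orbit of a given kind is born, and how it changes afterwards.

For a planar incompressible flow these are questions about fluid particles, because the advection equations
\begin{equation}
\dot x=-\partial_y\Psi,\qquad \dot y=\partial_x\Psi
\label{adv}
\end{equation}
are Hamiltonian. Time-periodic meandering jets have long served as kinematic models of chaotic exchange in ocean currents \cite{S92,PBUZ}.

In such a jet, Uleysky, Budyansky and Prants \cite{UBP} computed the period-4 orbits and sorted them into ballistic, rotational and rotational-ballistic (RB) classes. The last class was new. In their computation an elliptic and a hyperbolic RB orbit appear together at a positive amplitude. The hyperbolic orbit then becomes elliptic in a pitchfork bifurcation and emits two hyperbolic orbits, and both elliptic orbits eventually lose stability. They argued that each period has its own threshold, but obtained no law for it and left higher periods to further computation.

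Our tool is the separatrix map of Zaslavsky, Filonenko and Chirikov, whose rigorous theory is surveyed in \cite{PT}. Rom-Kedar and Zaslavsky \cite{RZ} studied accelerator islands near homoclinic tangles. Closest to our work, Sim\'o and Treschev \cite{ST} proved that homoclinic lobes generically contain islands with area of the order of the lobe area. Sim\'o and Vieiro \cite{SV} estimated the measure of the corresponding parameter set from the shortest such orbits of the separatrix map. Thus neither the existence of some separatrix-crossing islands nor the scale of their area is new. We know of no earlier determination of the threshold at a given period, which is a statement about all orbits of that period, and of no earlier proof of the scenario of \cite{UBP}.

The aim of this paper is to settle both questions for all large periods. Section~2 describes the flow, and Sec.~3 reduces the periodic problem to finitely many equations. In Sec.~4 we find the threshold together with its constant (Theorem~\ref{t1}), prove the bifurcation scenario (Theorem~\ref{t2}), and construct islands with any prescribed RB itinerary at the optimal order of amplitude (Theorem~\ref{t3}). All arguments are analytical.

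\section{Separatrix layer of the model flow}

The streamfunction of \cite{UBP}, in the frame moving with the meander, is
\begin{equation}
\Psi(x,y;A)=-\tanh\vartheta+Cy,\qquad
\vartheta=\frac{y-A\cos x}{\ell(x)},\qquad
\ell=L\sqrt{1+A^2\sin^2x}.
\end{equation}
After a shift of time, $A=A_0+\varepsilon\cos\omega t$, and $T=2\pi/\omega$. The flow is reversible under $(x,y,t)\mapsto(-x,y,-t)$. We work on the cylinder $x\bmod 2\pi$.

Put $\Theta=\arcosh(LC)^{-1/2}$. We assume that $L,A_0,C$ are positive and
\begin{equation}
LC\sqrt{1+A_0^2}<1,\qquad A_0L\Theta<1,\qquad C(A_0+L\Theta)<\sqrt{1-LC}.
\label{hyp}
\end{equation}
The values $L=0.628$, $A_0=0.785$, $C=0.1168$ of \cite{UBP} satisfy (\ref{hyp}), since for them $\Theta<2$ and $A_0L<1/2$.

These inequalities fix the steady phase portrait. At fixed $x$, the function $\Psi=-\tanh\vartheta+C\ell\vartheta+CA_0\cos x$ has a local minimum $F(x)$ at $\vartheta_+=\arcosh(C\ell)^{-1/2}\le\Theta$ and a local maximum $-F(x+\pi)$ at $-\vartheta_+$. Since
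\[
F'(x)=CA_0\sin x\left(\frac{A_0L\vartheta_+\cos x}{\sqrt{1+A_0^2\sin^2x}}-1\right),
\]
$F$ attains its maximum $\Psi_s$ only at $x=0$. The point $S=(0,A_0+L\Theta)$ is a saddle with exponent $\lambda$, where
\[
\lambda^2=2A_0C^2L^{-1}\sqrt{1-LC}\,(1-A_0L\Theta).
\]
The last inequality in (\ref{hyp}) says that $\Psi_s<0$. Hence, for $0<x<2\pi$, the level $\Psi_s$ has exactly two points with $\vartheta>-\vartheta_+$. They form an eastward separatrix $\gamma_E$ and a westward one $\gamma_W$, which enclose a cell where $\Psi<\Psi_s$.

The \emph{layer} is a fixed thin neighbourhood of these two curves, and all orbits below lie in it. The southern layer is its image under $(x,y)\mapsto(x+\pi,-y)$.

The line $x=\pi$ meets the layer in two segments $\Sigma_E$ and $\Sigma_W$. A \emph{flight} is the motion from one crossing of these segments to the next. The \emph{itinerary} of an orbit of period $mT$ is the cyclic word $\sigma_1\dots\sigma_n$ in the letters $E,W$ that lists its crossings in that time. Ballistic orbits use one letter, and rotational orbits alternate the letters. An orbit is \emph{rotational-ballistic} if its itinerary contains both a repetition and a change of letter. The shortest such words are $WWE$ and $EEW$. The latter is the motion described in \cite{UBP}.

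Two constants of the steady flow are attached to each branch. Define $P_\sigma>0$ by requiring that one circuit of the cylinder, along the streamline $\Psi=\Psi_s+h$ next to $\gamma_\sigma$, takes the time $\lambda^{-1}\ln(P_\sigma/h)+o(1)$ as $h\downarrow0$. With $\gamma_\sigma(0)\in\Sigma_\sigma$, define the Melnikov amplitude
\begin{equation}
a_\sigma=-\omega\int_{-\infty}^\infty G_\sigma(t)\cos\omega t\,\rmd t,\qquad
G_\sigma(t)=\partial_A\Psi(\gamma_\sigma(t))-\partial_A\Psi(S).
\end{equation}
The function $G_\sigma$ is even and decays exponentially, and $G_\sigma(0)=-L^{-1}\sech^2\vartheta-C\ne0$. So $a_\sigma$ is a nonzero analytic function of $\omega\in\mathbb R$, and
\begin{equation}
a_Ea_W\neq0
\label{mel}
\end{equation}
for all $\omega$ outside a discrete set. We assume (\ref{mel}) from now on, and write
\[
\kappa=\omega/\lambda,\qquad Q=\sqrt{P_EP_W},\qquad
Q_{\sigma\sigma}=P_\sigma,\qquad Q_{EW}=Q_{WE}=-Q .
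\]

\section{Return maps near the saddle orbit}

Let $H=\Psi(x,y;A(t))-\Psi(S;A(t))$. A crossing of $\Sigma_\sigma$ is specified by its phase $\theta=\omega t$ and the value $h$ of $H$. We put
\[
z=\frac h\varepsilon-e_\sigma\cos\theta,\qquad
e_\sigma=\omega\int_0^\infty G_\sigma(t)\sin\omega t\,\rmd t .
\]
The reversal acts by $(\sigma,\theta,z)\mapsto(\sigma,-\theta,z)$. By the Poincar\'e--Cartan invariant, flights preserve $\rmd\theta\wedge\rmd z$, and physical area equals $\varepsilon/\omega$ times area in $(\theta,z)$. The next lemma is the separatrix map in the form we need; cf.\ \cite{PT}.

\begin{lemma}\label{l1}
For small $\varepsilon$, a flight from $(\sigma,\theta,z)$ to $(\sigma',\theta',z')$ carries a number $J\ne0$, which is positive exactly when $\sigma'=\sigma$. It differs by $O(\varepsilon)$ from the value of $h$ at either end. If $u=J/\varepsilon$ is bounded, then
\begin{gather}
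z=u-\tfrac12a_\sigma\sin\theta+O(\varepsilon),\qquad
z'=u+\tfrac12a_{\sigma'}\sin\theta'+O(\varepsilon),\label{zz}\\
\theta'-\theta=(\kappa+O(\varepsilon))\ln\frac{Q_{\sigma\sigma'}}{\varepsilon u}+O(\varepsilon).\label{time}
\end{gather}
Each $O(\varepsilon)$ here is $\varepsilon$ times a smooth function of $(\theta,\theta',u,\varepsilon)$ that is $2\pi$-periodic in the phases.
\end{lemma}

\begin{proof}
We use Moser's normal form \cite{M56}, with a parameter as in \cite{PT}. Near the saddle orbit there are canonical coordinates $(p,q)$ in which the Hamiltonian is a function $\mathcal K(pq;\varepsilon)$ with $\mathcal K(0;\varepsilon)=0$. The change of variables is analytic in space, smooth in $(t,\varepsilon)$, $T$-periodic, and autonomous at $\varepsilon=0$.

Let $J=\mathcal K(pq;\varepsilon)$. This local integral equals $\Psi-\Psi_s$ at $\varepsilon=0$, and its sign selects the exit branch. Let $J^\pm(\theta,h,\varepsilon)$ be its values on the flights that leave and reach a given crossing. They are smooth and equal $h$ at $\varepsilon=0$.

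Write $J=H+\varepsilon J_1+O(\varepsilon^2)$. On the saddle orbit $J=0$ and $H=O(\varepsilon^2)$, so $J_1(S,t)=0$. Along trajectories,
\[
\dot H=-\varepsilon\omega\sin\omega t\,[\partial_A\Psi-\partial_A\Psi(S)]+O(\varepsilon^2).
\]
Integrate this over a fixed long time, differentiate in $\varepsilon$ at $h=\varepsilon=0$, and let the time tend to infinity. The term with $J_1$ disappears, leaving
\[
\partial_\varepsilon J^\pm(\theta,0,0)
=-\omega\int_0^{\pm\infty}G_\sigma(t)\sin(\theta+\omega t)\,\rmd t
=\pm\tfrac12a_\sigma\sin\theta-e_\sigma\cos\theta .
\]
Taylor's formula now gives (\ref{zz}).

The duration of a flight is $|\mathcal K'|^{-1}\ln|pq|^{-1}$ plus smooth contributions from its two ends. Moreover $|\mathcal K'|=\lambda+O(\varepsilon+|J|)$ and $|J/pq|=\lambda+O(\varepsilon+|J|)$. This gives (\ref{time}) with a constant of the form $\ln|Q_{\sigma\sigma'}|=c^+_\sigma+c^-_{\sigma'}$. For $\sigma'=\sigma$ it is $\ln P_\sigma$ by definition. Reversibility of the steady flow gives $|Q_{EW}|=|Q_{WE}|$, so both equal $\sqrt{P_EP_W}$.
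\end{proof}

To study an itinerary of length $n$, fix an integer $j$ and set
\[
m=nk+j,\qquad \varepsilon=\rho\, e^{-\lambda kT},\qquad
\delta=ke^{-\lambda kT},\qquad k\to\infty .
\]
Write the phase of the $i$th crossing as $\theta_i+2\pi ki$, so that $\theta_{i+n}=\theta_i+2\pi j$. Let $\rho>0$ and the $\theta_i$ range over compact sets. By the implicit function theorem, (\ref{time}) determines a unique flight between consecutive phases with $|u|$ of order one. These flights join into a periodic orbit exactly when their values of $z$ match, that is, when
\begin{equation}
\begin{gathered}
\mathcal E_i:=u_i-u_{i-1}-a_{\sigma_i}\sin\theta_i+O(\delta)=0,\qquad i=1,\dots,n,\\
u_i=\rho^{-1}Q_{\sigma_i\sigma_{i+1}}e^{-(\theta_{i+1}-\theta_i)/\kappa}.
\end{gathered}
\label{cyc}
\end{equation}
The estimate $O(\delta)$ holds with any fixed number of derivatives in the $\theta_i$ and $\rho$. By uniqueness of the flights, the exact system (\ref{cyc}) inherits the reversing symmetry. We call (\ref{cyc}) without the remainder the \emph{limit system}.

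In the same sense, the return map to the first crossing is $O(\delta)$-close to a limit map. The monodromy matrix $\mathcal M$ of the limit map is a product of alternating shears, acting on variations $(\hat\theta,\hat u)$ by
\begin{equation}
\hat u\mapsto\hat u+a_{\sigma_i}\cos\theta_i\,\hat\theta,\qquad
\hat\theta\mapsto\hat\theta-\kappa\hat u/u_i .
\label{shear}
\end{equation}
System (\ref{cyc}) arises from the periodicity conditions by a regular elimination of the $z_i$. Hence $\det D_\theta\mathcal E$ is a nonvanishing multiple of $\tr\mathcal M-2$, and the folds and pitchforks of (\ref{cyc}) are those of the return map.

A \emph{nondegenerate fold} is a nondegenerate extremum of $\rho$ on a curve of solutions along which $D_{(\theta,\rho)}\mathcal E$ has full rank. It persists under $C^2$-small perturbations.

We also need a criterion for islands. It is of a classical kind \cite{Meyer}, and we include a proof.

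\begin{lemma}\label{l2}
Let a fixed point of a smooth family of area-preserving maps undergo a nondegenerate fold or pitchfork, with a one-dimensional eigenspace for the multiplier $1$. Then the nearby elliptic points on the fold branch, or on the primary branch of the pitchfork, have no resonance of order at most $4$ and have a nonzero first Birkhoff coefficient.
\end{lemma}

\begin{proof}
The linear part at the bifurcation is a Jordan block. So we can use a linear function $X$, centred at the elliptic point, and its increment $Y$ as coordinates. The map becomes
\[
(X,Y)\mapsto\bigl(X+Y,\;Y+V(X)+YU(X,Y)\bigr),
\]
with $V'(0)=U(0,0)=-\alpha^2$ and $\alpha$ small. At the bifurcation $V=cX^d+\dots$ with $c\ne0$, where $d=2$ for a fold and $d=3$ for a pitchfork. For a pitchfork, $\alpha^2$ has a simple zero in the parameter, so $V''(0)=O(\alpha^2)$.

Scale $X$ by $\alpha^{2/(d-1)}$ and $Y$ by $\alpha^{1+2/(d-1)}$. The map becomes
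\[
\mathrm{id}+\alpha\,(Y,\,-X+cX^d)+o(\alpha)
\]
with all derivatives. For $d=3$ the only other possible term of order $\alpha$ is a multiple of $(0,XY)$. It is absent because the limit vector field must preserve area.

Hence the iterate of order $\lfloor1/\alpha\rfloor$ converges to the time-one map of $\ddot X=-X+cX^d$. At small amplitude $b$ this oscillator has frequency $1-\frac5{12}c^2b^2+\dots$ for $d=2$, and $1-\frac38cb^2+\dots$ for $d=3$. The Birkhoff coefficient is continuous away from low resonances and additive under iteration, so it is nonzero. The rotation angle of the map itself is small and nonzero, which excludes resonances of order at most $4$.
\end{proof}

By Moser's twist theorem \cite{M62}, such a point is surrounded by invariant curves that survive smooth small area-preserving perturbations. Applied to the limit map, Lemma~\ref{l2} therefore gives islands of the flow with area at least $c\varepsilon$, for all large $k$ and all $\rho$ in an interval independent of $k$.

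\section{Origin and bifurcations of long periodic orbits}

\subsection{Classes $E$, $W$ and $EW$: ballistic and rotational orbits}

We begin with two calculations of a familiar type, for comparison with what follows. For $n=1$ the solutions of (\ref{cyc}) are $\theta=0,\pi$, and
\[
\tr\mathcal M=2\pm\kappa|a_\sigma|\,\varepsilon e^{\lambda mT}/P_\sigma .
\]
The elliptic ballistic orbit thus loses stability at $\varepsilon\sim4P_\sigma e^{-\lambda mT}/(\kappa|a_\sigma|)$.

For the word $EW$ there are symmetric solutions with $\theta_1\in\pi\mathbb Z$ and $\theta_2=\theta_1+\pi j$. For them
\[
\tr\mathcal M=(2+X_1)(2+X_2)-2,\qquad
X_i=\kappa a_{\sigma_i}\cos\theta_i\,\varepsilon e^{\lambda mT/2}/Q .
\]
These orbits exist for every $\rho>0$ and change stability at amplitudes of order $e^{-\lambda mT/2}$.

\subsection{Classes $EEW$ and $WWE$: threshold of the rotational-ballistic resonance}

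Let $\varepsilon_m$ be the infimum of the amplitudes at which the layer contains an RB orbit of period $mT$, whatever its itinerary, symmetry or stability.

\begin{theorem}\label{t1}
As $m\to\infty$,
\[
\varepsilon_m=K_m\,e^{-\lambda mT/3}\left[1+O\!\left(me^{-\lambda mT/3}\right)\right],
\]
where the constant
\begin{equation}
K_m=\min_{\sigma\in\{E,W\}}\ \min_{\psi\in\mathbb R}\
\frac{P_\sigma e^{-2\psi/\kappa}+Qe^{\psi/\kappa}}{|a_\sigma|\,|\sin(\psi+\pi m/3)|}
\label{K}
\end{equation}
depends on $m$ only modulo $3$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Take the word $\sigma\sigma\bar\sigma$, where $\bar\sigma$ is the other letter, and write $a=a_\sigma$ and $P=P_\sigma$. Choose $\mu\in\{0,\pi\}$ with $\cos\mu=-\sgn a$. Introduce coordinates $\varphi\in(0,\pi)$, $\xi$, $\zeta$ by
\[
\theta_1=\mu+\xi-\varphi,\qquad \theta_2=\mu+\xi+\varphi,\qquad
\theta_3=\mu+\pi j+\xi+\kappa\zeta .
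\]
Then $(u_1,u_2,u_3)=v\,(r,-e^{-\zeta},-e^{\zeta})$, where
\[
v=\rho^{-1}Qe^{(\varphi-\pi j)/\kappa},\qquad r=(P/Q)\,e^{(\pi j-3\varphi)/\kappa}.
\]
With $\eta=(-1)^{j+1}a_{\bar\sigma}/a$, the limit system is equivalent to
\begin{equation}
\begin{aligned}
v(r+\cosh\zeta)&=|a|\sin\varphi\cos\xi,\\
v\sinh\zeta&=-|a|\cos\varphi\sin\xi,\\
\eta\sin(\xi+\kappa\zeta)&=2\cos\varphi\sin\xi .
\end{aligned}
\label{three}
\end{equation}
The reversal acts by $(\xi,\zeta)\mapsto(-\xi,-\zeta)$. The last two equations are odd under it, even with their remainders, so they hold exactly at $\xi=\zeta=0$. Solving the first for $\rho$ gives a family of symmetric orbits of the flow:
\begin{equation}
\rho=R(\varphi)+O(\delta),\qquad
R(\varphi)=\frac{Pe^{-2\varphi/\kappa}+Qe^{(\varphi-\pi j)/\kappa}}{|a|\sin\varphi}.
\label{R}
\end{equation}
With $\psi=\varphi-\pi j/3$, the amplitude $e^{-\lambda kT}R$ equals $e^{-\lambda mT/3}$ times the quotient in (\ref{K}). As $j$ runs over the residue class of $m$ and $\varphi$ over $(0,\pi)$, the variable $\psi$ takes every value at which that quotient is finite. Choosing a minimizer proves the upper bound.

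\emph{Lower bound.} Along any RB orbit, $J$ takes both signs. At a crossing where it changes sign, Lemma~\ref{l1} gives $h=O(\varepsilon)$, and at every crossing $J$ changes by $O(\varepsilon)$. Hence, for fixed $n_0$, the next $n_0$ flights have $|J|=O(\varepsilon)$. By (\ref{time}) each lasts at least $\lambda^{-1}\ln(1/\varepsilon)-O(1)$. It follows that an RB orbit of period $mT$ with $n\ge n_0$ crossings requires
\begin{equation}
\varepsilon\ge c(n_0)\,e^{-\lambda mT/n_0},\qquad c(n_0)>0 .
\label{apr}
\end{equation}

Now let $\varepsilon\le2K_me^{-\lambda mT/3}$ with $m$ large. By (\ref{apr}) with $n_0=4$, the itinerary is $\sigma\sigma\bar\sigma$, and the three $u_i$ are bounded. Let $D_1,D_2,D_3$ be the full phase increments of the flights, so that $D_1+D_2+D_3=2\pi m$. The logarithms in (\ref{time}) are $O(m)$, and so
\begin{equation}
\varepsilon u_1=Pe^{-D_1/\kappa}[1+O(m\varepsilon)],\qquad
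\varepsilon|u_{2,3}|=Qe^{-D_{2,3}/\kappa}[1+O(m\varepsilon)].
\label{uu}
\end{equation}
The product $u_1u_2u_3$ is therefore bounded away from zero, and hence so is each $|u_i|$.

Matching (\ref{zz}) at the first two crossings gives
\[
u_1+|u_3|=a\sin\theta_1+O(\varepsilon),\qquad
u_1+|u_2|=-a\sin\theta_2+O(\varepsilon).
\]
Average these relations and apply the inequality of arithmetic and geometric means:
\[
u_1+\sqrt{u_2u_3}\le u_1+\frac{|u_2|+|u_3|}2
\le|a|\left|\sin\frac{D_1}2\right|+O(\varepsilon).
\]
The left side is bounded away from zero, so the error can be made relative. Inserting (\ref{uu}), we obtain
\[
Pe^{-D_1/\kappa}+Qe^{-(2\pi m-D_1)/(2\kappa)}
\le\varepsilon\,|a|\left|\sin\frac{D_1}2\right|[1+O(m\varepsilon)] .
\]
The substitution $D_1/2=\psi+\pi m/3$ yields $\varepsilon\ge K_me^{-\lambda mT/3}[1-O(m\varepsilon)]$.
\end{proof}

The numerator in (\ref{K}) has the minimum $3(P_\sigma Q^2/4)^{1/3}$, and $|\sin(\psi+\pi m/3)|=1$ at some point within $\pi/2$ of its minimizer. Therefore
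\[
1\le\frac{K_m}{K_*}\le\frac{e^{\pi/\kappa}+2e^{-\pi/(2\kappa)}}3,\qquad
K_*=\min_\sigma\frac{3(P_\sigma Q^2/4)^{1/3}}{|a_\sigma|}.
\]
For the parameters of \cite{UBP}, where $T=24.7752$ and $\kappa\approx9.1$, the two bounds differ by about $3\%$.

\subsection{Classes $EEW$ and $WWE$: bifurcations and islands}

Fix $\sigma$ and $j$, and follow the family (\ref{R}) as $\varphi$ varies. Put
\begin{gather*}
N=1+r,\qquad \nu=\kappa N\cot\varphi,\qquad \Delta=\frac{\eta\kappa N}{\sin\varphi},\\
f=1-2r-\nu,\qquad \Phi=1-\nu-\frac{2\cos\varphi}\eta .
\end{gather*}
Since $r'=-3r/\kappa$, we have
\begin{equation}
(\ln R)'=\frac f{\kappa N},\qquad
(\ln R)''=\frac{9r}{\kappa^2N^2}+\frac1{\sin^2\varphi}>0 .
\label{conv}
\end{equation}
Thus $R$ has a single critical point, a nondegenerate minimum $\varphi_f$.

In the variables $(\hat\theta,\kappa\hat u/v)$, the shears (\ref{shear}) at the three crossings have coefficients $-\nu,-\nu,\Delta$. Those of the three flights have coefficients $-1/r,1,1$. The half-period matrix, from the middle of the $\bar\sigma$ crossing to the middle of the flight $\sigma\sigma$, is
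\[
(n_{il})=
\begin{pmatrix}1&-\frac1{2r}\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\nu&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\frac\Delta2&1\end{pmatrix}.
\]
Its entries are
\[
n_{11}=\frac{2-f(2+\Delta)}{4r},\qquad n_{12}=-\frac f{2r},\qquad
n_{21}=\frac{\Delta\Phi}2,\qquad n_{22}=1-\nu .
\]
The other half is the reversed product, which has the diagonal entries exchanged. So $\tr\mathcal M=2(n_{11}n_{22}+n_{12}n_{21})$, and
\begin{equation}
\tr\mathcal M-2=-\frac{f\Delta\Phi}r,\qquad
\tr\mathcal M+2=\frac{(1-\nu)\,[2-f(2+\Delta)]}r .
\label{trace}
\end{equation}
The sign of $\eta$ alternates with $j$. For $\eta>0$ we recover the whole sequence observed in \cite{UBP}.

\begin{theorem}\label{t2}
Fix $\sigma$. For every $j$ with $\eta>0$, with at most one exception, $\Phi$ has a unique zero $\varphi_p$, and $\varphi_p\neq\varphi_f$. For large $m=3k+j$ the symmetric family then evolves as follows when $\varepsilon$ increases.
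\begin{enumerate}
\item An elliptic and a hyperbolic orbit are born in a nondegenerate fold at $\varepsilon=e^{-\lambda kT}[R(\varphi_f)+O(\delta)]$.
\item At $\varepsilon=e^{-\lambda kT}[R(\varphi_p)+O(\delta)]$ the hyperbolic orbit becomes elliptic in a nondegenerate pitchfork. It emits two mirror-image hyperbolic orbits, on the side of larger $\varepsilon$.
\item Each of the two elliptic orbits loses stability at a single value of $\varepsilon$, where its multipliers cross $-1$.
\end{enumerate}
For $\rho$ below any fixed bound, the symmetric orbits have no other change of stability. On intervals of $\rho$ independent of $k$, just beyond the fold and just beyond the pitchfork, the new elliptic orbit carries islands of area at least $c\varepsilon$.
\end{theorem}

\begin{proof}
\emph{Multiplier $+1$.} On $(0,\pi/2)$ the function $\nu$ decreases from $+\infty$ to $0$ with negative derivative, and afterwards it is negative. Hence $\Phi$ increases from $-\infty$ to $1$ on $(0,\pi/2)$ and is at least $1$ afterwards. It has one zero $\varphi_p$. This zero is simple, and $0<\nu<1$ there.

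Suppose that $\varphi_p=\varphi_f$. Then
\[
\kappa\cot\varphi=\frac{1-2r}{1+r},\qquad \eta r=\cos\varphi .
\]
The first relation makes $r$ an increasing function of $\varphi$, and the second a decreasing one. Since $\eta=|a_{\bar\sigma}/a|$ is the same for all $j$ considered, they determine at most one pair $(\varphi,r)$, and so at most one $j$. We exclude this $j$.

\emph{Multiplier $-1$.} The factor $1-\nu$ has one simple zero $\varphi_1<\pi/2$. There $f<0$ and $\Phi<0$, so $\varphi_1<\min(\varphi_f,\varphi_p)$.

Next, $Z=f(2+\Delta)$ runs from $-\infty$ to $+\infty$ on $(0,\pi)$. Where $Z=2$ we have $0<f<1$ and $\Delta/(2+\Delta)=1-f=2r+\nu$. By (\ref{conv}), at such a point
\begin{align*}
\frac{Z'}Z&=\frac{3r}{\kappa N}\left(\frac3f-2+f\right)
+\frac{\kappa N}{f\sin^2\varphi}-(1-f)\cot\varphi\\
&>\frac{6r}{\kappa N}+\frac{\kappa N}{\sin^2\varphi}-(2r+\nu)\cot\varphi .
\end{align*}
The last expression is clearly positive if $\cot\varphi\le0$. If $\cot\varphi>0$, then $0<\nu<1$. Hence $1/(\kappa N)>\cot\varphi$ and $\kappa N/\sin^2\varphi>\nu\cot\varphi$, and the expression is again positive. So $Z=2$ has exactly one root $\varphi_2$, and it is simple. There $f>0$ and $\tr\mathcal M=-2$, which forces $\Phi>0$. Thus $\varphi_2>\max(\varphi_f,\varphi_p)$.

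By (\ref{trace}), the trace exceeds $2$ between $\varphi_f$ and $\varphi_p$. It is below $-2$ outside $[\varphi_1,\varphi_2]$, and the orbit is elliptic on the two remaining intervals. Since $R$ increases on both sides of $\varphi_f$, this is the stated order of events.

\emph{The fold.} At $\xi=\zeta=0$, the Jacobian of the two odd equations in (\ref{three}) with respect to $(\xi,\zeta)$ is a nonzero multiple of $\Phi$. It does not vanish at $\varphi_f$, so the fold is nondegenerate by (\ref{conv}).

\emph{The pitchfork.} Put $s=\tan\varphi$, so that $\kappa N=\nu s$. The first two equations of (\ref{three}) give
\begin{gather*}
\zeta=-\frac Ns\,\xi\left[1+\left(\frac13-\frac{N(N-3)}{6s^2}\right)\xi^2+O(\xi^4)\right],\\
\ln\rho=\ln R(\varphi)+\frac12\left(1+\frac N{s^2}\right)\xi^2+O(\xi^4).
\end{gather*}
The third equation, divided by $\eta\sin\xi$, becomes
\[
\Phi(\varphi)+\tfrac16\nu B\xi^2+O(\xi^4)=0,\qquad
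B=\nu^2-3\nu+N(N-3)/s^2 .
\]
At $\varphi_p$ we have $\Phi'=s+(3r+\nu)/s>0$. On the asymmetric branch, therefore, $\ln\rho=\ln R(\varphi_p)+\Gamma\xi^2+O(\xi^4)$, where
\begin{align*}
6s\Phi'\,\Gamma&=-fB+3(s^2+3r+\nu)(1+N/s^2)\\
&=3s^2+3+\nu(\nu^2-4\nu+6)+2r(\nu^2-3\nu+6)+N^2(2N+\nu)/s^2 .
\end{align*}
Every term in the last line is positive, so $\Gamma>0$.

The reduced equation thus has the form $\xi\,[c_1(\rho-\rho_p)-c_2\xi^2+\dots]=0$ with $c_1c_2>0$. Its $\xi$-derivative has the same sign on the new branch as on the symmetric branch before the bifurcation. Hence so does $\tr\mathcal M-2$, and the new orbits are hyperbolic.

\emph{Passage to the flow.} All zeros found above are simple, and the fold and pitchfork are nondegenerate. The remainders in (\ref{cyc}) are small with derivatives and respect the symmetry. So the diagram persists on compact ranges of $\varphi$, with displacements $O(\delta)$. At $\varphi_f$ and at $\varphi_p$ exactly one of $n_{12},n_{21}$ vanishes, so $\mathcal M$ is a Jordan block. Lemma~\ref{l2} gives the islands.
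\end{proof}

For $\eta<0$, formula (\ref{trace}) gives $\tr\mathcal M\to+\infty$ at both ends of the family. Those families therefore cannot follow the scenario of \cite{UBP}, and the parity of $j$ decides which families do.

\subsection{Rotational-ballistic orbits with an arbitrary itinerary}

Every RB word contains a repeated letter, and the fold attached to that repetition can be isolated. The construction combines the anti-integrable limit \cite{AA} with the known mechanism by which homoclinic tangencies create elliptic orbits \cite{GS}. Here it must also reach every large period at the optimal scale.

\begin{theorem}\label{t3}
Let $w$ be any RB word of length $n$. There are positive constants $c_1,\dots,c_4$ such that the following holds for all large $m$.
\begin{enumerate}
\item If $\varepsilon<c_1e^{-\lambda mT/n}$, no orbit of period $mT$ has itinerary $w$.
\item There is an interval of amplitudes below $c_2e^{-\lambda mT/n}$, of length at least $c_3e^{-\lambda mT/n}$, on which an elliptic orbit of least period $mT$ has itinerary $w$. Its islands have area at least $c_4\varepsilon$.
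\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is (\ref{apr}). For the second, rotate $w$ so that $\sigma_1=\sigma_2=\sigma$, and define $a$, $P$ and $\mu$ as before. Take a large integer $M$ and let $j$ be one of the $n$ integers
\[
(n-1)M,\ \dots,\ (n-1)M+n-1 .
\]
Put
\[
\theta_1=\mu+\xi-\varphi,\qquad \theta_2=\mu+\xi+\varphi,\qquad
\theta_i=2\pi M(i-2)+\beta_i\quad(3\le i\le n).
\]
For bounded $\xi,\varphi,\beta_i$, every increment $\theta_{i+1}-\theta_i$ with $2\le i\le n$ is at least $2\pi M-O(1)$. Hence $u_2,\dots,u_n$ are $O(e^{-2\pi M/\kappa})$, together with their derivatives. As $M\to\infty$, the limit system converges to one equivalent to
\[
\rho^{-1}Pe^{-2\varphi/\kappa}=|a|\sin\varphi\cos\xi,\qquad
\cos\varphi\sin\xi=0,\qquad a_{\sigma_i}\sin\beta_i=0 .
\]
On its branch $\xi=\beta_i=0$,
\[
\rho=\frac{Pe^{-2\varphi/\kappa}}{|a|\sin\varphi}
\]
has a nondegenerate minimum at $\cot\varphi=-2/\kappa$. There $\cos\varphi\neq0$, so by (\ref{mel}) the equations for $\xi$ and the $\beta_i$ are regular. The minimum is thus a nondegenerate fold.

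Fix $M$ so large that this fold persists for all $n$ values of $j$, and that $u_1>2|u_i|$ for $2\le i\le n$. The trace crosses $2$ at the fold, so one side of it is elliptic. For each $j$, Lemma~\ref{l2} gives an interval of $\rho$ on which the flow has the required islands for all large $k$.

The chosen values of $j$ cover all residues modulo $n$. Hence every large $m$ has the form $nk+j$, and $e^{-\lambda kT}$ is comparable to $e^{-\lambda mT/n}$. The period is least because one flight has a larger $|u|$ than all the others.
\end{proof}

During one period an orbit advances by $l=\#E-\#W$ cells. An RB word with $l\ne0$ has length at least $|l|+2$, with equality for $\sigma^{|l|+1}\bar\sigma$. For $l=0$ the shortest RB word is $EEWW$. By (\ref{apr}) and Theorem~\ref{t3}, the threshold for RB orbits with displacement $l$, and likewise for their islands, has the exact order
\[
e^{-\lambda mT/(|l|+2)}\quad(l\ne0),\qquad e^{-\lambda mT/4}\quad(l=0).
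\]

\section{Conclusion}

The rotational-ballistic resonance found in \cite{UBP} occurs at every large period. Its threshold is asymptotic to $K_me^{-\lambda mT/3}$, with $K_m$ given by (\ref{K}) in terms of the steady flow and the forcing frequency. The sequence of a fold, a pitchfork and two losses of stability follows from the trace formula (\ref{trace}) and is selected by a parity rule. Longer itineraries also carry islands, and they appear in order of their length.

Sections 3 and 4 used only analyticity, evenness of $\Psi$ in $x$, a pair of separatrices enclosing a cell, and condition (\ref{mel}). The theorems therefore hold for any harmonically modulated flow with these properties. For example, $\Psi=y^2/2+A\cos x$ with $A_0=1$ has $\lambda=1$, $P_E=P_W=32$ and $a_E=a_W=2\pi\omega^2/\sinh(\pi\omega/2)$, so no frequency is exceptional.

The results are asymptotic in $m$ and do not certify the numerical values reported in \cite{UBP} for $m=4$. For the jet we have not located the discrete set of frequencies where (\ref{mel}) fails. The threshold constant for itineraries longer than three letters remains open.

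\begin{thebibliography}{99}
\bibitem{S92} R. M. Samelson, Fluid exchange across a meandering jet, J. Phys. Oceanogr. \textbf{22} (1992) 431.
\bibitem{PBUZ} S. V. Prants, M. V. Budyansky, M. Yu. Uleysky and G. M. Zaslavsky, Chaotic mixing and transport in a meandering jet flow, Chaos \textbf{16} (2006) 033117.
\bibitem{UBP} M. Yu. Uleysky, M. V. Budyansky and S. V. Prants, Unstable periodic orbits in a chaotic meandering jet flow, arXiv:0712.4048.
\bibitem{PT} G. N. Piftankin and D. V. Treschev, Separatrix maps in Hamiltonian systems, Russian Math. Surveys \textbf{62} (2007) 219.
\bibitem{RZ} V. Rom-Kedar and G. Zaslavsky, Islands of accelerator modes and homoclinic tangles, Chaos \textbf{9} (1999) 697.
\bibitem{ST} C. Sim\'o and D. Treschev, Stability islands in the vicinity of separatrices of near-integrable symplectic maps, Discrete Contin. Dyn. Syst. B \textbf{10} (2008) 681.
\bibitem{SV} C. Sim\'o and A. Vieiro, Some remarks on the abundance of stable periodic orbits inside homoclinic lobes, Physica D \textbf{240} (2011) 1936.
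\bibitem{M56} J. Moser, The analytic invariants of an area-preserving mapping near a hyperbolic fixed point, Comm. Pure Appl. Math. \textbf{9} (1956) 673.
\bibitem{Meyer} K. R. Meyer, Generic stability properties of periodic points, Trans. Amer. Math. Soc. \textbf{154} (1971) 273.
\bibitem{M62} J. Moser, On invariant curves of area-preserving mappings of an annulus, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962) 1.
\bibitem{AA} S. Aubry and G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, Physica D \textbf{43} (1990) 199.
\bibitem{GS} S. V. Gonchenko and L. P. Shilnikov, On two-dimensional area-preserving maps with homoclinic tangencies that have infinitely many generic elliptic periodic points, J. Math. Sci. \textbf{128} (2005) 2767.
\end{thebibliography}

\end{document}
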